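\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Escape rates for special flows over Gibbs measures]{Higher order asymptotics of escape rates for special flows over Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escape rates through small holes are studied for special flows over subshifts of finite type. If the potential of the base measure has summable variations, a second order formula holds uniformly over all cylinders, with an explicit remainder for every continuous ceiling function. The moduli of continuity of the ceiling function for which this remainder is negligible are determined exactly. In particular, the second order formula of Dreher and Kesseb\"ohmer does not extend to all continuous ceiling functions, which settles a question left open by them. The condition on the potential is shown to be nearly optimal. For H\"older data the escape rate through any small union of cylinders is expanded to all orders in a convergent series.
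\end{abstract}

\maketitle

\section{Introduction}

Discarding every orbit that enters a given set $A$ turns a dynamical system into an open one. The exponential rate at which the remaining mass decays is the escape rate of the hole $A$. For small holes in chaotic maps this rate is, to first order, proportional to the measure $\mu(A)$, with a factor that detects periodic points \cite{KL,BY,FP}. For a special flow under a ceiling function $\varphi$ the factor has to be divided by $\mu(\varphi)$. Dreher and Kesseb\"ohmer \cite[Theorem 4.3]{DK} proved this under a large deviation hypothesis; related results are in \cite{Ci} and \cite[Section 7]{DHY}.

Less is known beyond the first order. For Bernoulli and Markov measures the escape rate is determined by a zero of an explicit polynomial \cite{GO,Li,CKD,ACT}, and small hole expansions have been derived for such systems in \cite{CKD,De,GDA}. For billiards, a formal expansion in terms of correlation functions was proposed in \cite{BD}. The closest rigorous results are \cite[Theorems 7.8 and 7.9]{DK}. They concern a Markov measure, a locally constant ceiling function, and the cylinders $A_n$ of length $n\in p\NN$ around a point $x$ of prime period $p$. The first gives an expansion to all orders when $\varphi$ is arithmetic. The second states that
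\begin{equation}\label{eq:DK}
\rho(A_n,\varphi)=\frac{1-c_o}{\mu(\varphi)}\mu(A_n)
+\Bigl(\frac{1-c_o}{\mu(\varphi)}\Bigr)^{2}S_n\varphi(x)\,\mu(A_n)^2+o\bigl(n\mu(A_n)^2\bigr),
\end{equation}
where $c_o$ is the product of the transition probabilities along the orbit. Whether \eqref{eq:DK} holds for all continuous $\varphi$ is left open at the end of \cite{DK}.

The present paper removes the Markov property, the periodicity and the local constancy, and finds out how far such a formula can be extended. The base is a $g$-measure whose potential $\psi$ has summable variations. The role of $(1-c_o)\mu(A_n)$ is taken by the measure $q(A)$ of the points of $A$ that do not return before time $n$. Corrections of this kind are familiar from \cite{KL} and from the potential well in return time statistics \cite{AAG}.

Section~\ref{sec:local} treats arbitrary unions of cylinders and continuous ceiling functions. It gives the first order term with a uniform error bound (Theorem~\ref{thm:first}).

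Section~\ref{sec:second} contains the main result (Theorem~\ref{thm:main}). For every continuous ceiling function, every long cylinder $A$ of length $n$ and every $x\in A$,
\begin{equation}\label{eq:intro}
\frac1{\rho(A,\varphi)}=\frac{\mu(\varphi)}{q(A)}-S_n\varphi(x)
+O\Bigl(1+\sum_{k\ge1}\min\{k,n\}\var_k\psi+\max_{k\le1/\mu(A)}\var_kS_k\varphi\Bigr).
\end{equation}
The remainder is bounded for H\"older data. It is $o(n)$, which is the accuracy of \eqref{eq:DK}, as soon as $\var_k\varphi=o(1/k)$.

In Section~\ref{sec:all}, $\psi$ and $\varphi$ are H\"older continuous. The escape rate through any small union of cylinders is then the sum of a convergent series with recursively computable terms (Theorem~\ref{thm:all}).

Section~\ref{sec:sharp} concerns optimality. The second order formula holds for all ceiling functions with $\var_k\varphi=O(\omega_k)$ if and only if $\sum_{k\le N}\omega_k=o(\log N)$ (Theorem~\ref{thm:sharp}). Thus \eqref{eq:DK} already fails for some $\varphi$ with $\var_k\varphi=O(1/k)$. The summability condition on $\psi$ cannot be replaced by $\var_k\psi=O(1/(k\log k))$ (Theorem~\ref{thm:base}).

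The proofs use no determinants. They start from an identity for the eigenmeasure of the open transfer operator, in the spirit of \cite{KL}. This identity shows that the eigenmeasure is almost fixed by the closed operator, so only the closed system has to be estimated.

\section{Preliminaries}

The supremum norm is written $\|\cdot\|$. The letters $c,C$ denote positive constants that may change from line to line. Like the constants in $O(\cdot)$, they may depend on the subshift, on $\psi$ and on $\varphi$, but not on the hole or on $n$.

\subsection{Shift spaces}
Let $X\subset\mathcal S^{\NN_0}$ be an infinite subshift defined by an irreducible transition matrix over a finite alphabet $\mathcal S$, and let $\theta$ be the shift map. For an admissible word $u=u_0\dots u_{k-1}$, write $|u|=k$ for its length, $[u]$ for its cylinder, and $u[i,j)=u_i\dots u_{j-1}$. For $f\in\mathcal C(X)$ put $S_kf=\sum_{i<k}f\circ\theta^i$, let $\var_kf$ be the largest oscillation of $f$ on a $k$-cylinder, and let
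\[
\eta_f(N)=\max_{1\le k\le N}\var_kS_kf .
\]
Then $\eta_f(N)\le\sum_{1\le k\le N}\var_kf=o(N)$.

The transfer operator of $\psi\in\mathcal C(X)$ is $\LL f(x)=\sum_{\theta y=x}e^{\psi(y)}f(y)$. Throughout, $\psi$ is \emph{normalised}, that is, $\LL\ind=\ind$, and $\mu$ is a \emph{$g$-measure}, that is, a probability measure with $\mu(\LL f)=\mu(f)$ for all $f$. Such a measure is $\theta$-invariant and positive on cylinders. Markov measures and Gibbs measures of H\"older potentials are of this form; see \cite[Section 5]{DK}.

Write $g=e^\psi$ and $g_k=e^{S_k\psi}$. From $\mu[u]=\int_{\{ux\in X\}}g_k(ux)\dd\mu(x)$ one obtains
\begin{equation}\label{eq:gibbs}
K_k^{-1}\le g_k(z)/\mu[u]\le K_k\qquad(|u|=k,\ z\in[u]),
\end{equation}
where $K_k=Ce^{\eta_\psi(k)}=e^{o(k)}$.

\begin{lem}\label{lem:decay}
There are $\kappa,\gamma<1$ such that $g_k\le C\gamma^k$, and $g_k(x)\le\kappa$ whenever $k\geq1$ and $x_0=x_k$. Moreover, $e^{-C|u|}\le\mu[u]\le C\gamma^{|u|}$.
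\end{lem}

\begin{proof}
Every closed path contains a letter with at least two predecessors, since otherwise irreducibility would make $X$ a single periodic orbit. If $y_1$ is such a letter, then $g(y)\le\kappa:=1-\min g$. This proves the second claim. The first follows because any $\#\mathcal S+1$ consecutive letters contain a closed path. The bounds on $\mu[u]$ follow from the integral formula above.
\end{proof}

\begin{assumption}\label{as:sum}
The potential has summable variations: $\sum_{k\ge1}\var_k\psi<\infty$.
\end{assumption}

Under this assumption $K:=\sup_kK_k$ is finite, and by dominated convergence
\[
V_n:=\sum_{k\ge1}\min\{k,n\}\var_k\psi=o(n).
\]
If $\psi$ is H\"older continuous, then $V_n$ is bounded.

\subsection{Special flows}
A \emph{ceiling function} is a continuous $\varphi:X\to(0,\infty)$. The special flow acts on $\{(x,s):0\le s<\varphi(x)\}$, equipped with the product of $\mu$ and Lebesgue measure. A \emph{hole} is a non-empty union $A$ of $n$-cylinders. Let $N_A(x)=\min\{k\ge0:\theta^kx\in A\}$ and put
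\[
a=\mu(A),\qquad A^*=A\setminus\bigcup_{j=1}^{n-1}\theta^{-j}A,\qquad q=q(A)=\mu(A^*),\qquad X_A=\{N_A=\infty\}.
\]
The points that avoid the fibres over $A$ up to time $t$ have measure between $\inf\varphi\cdot\mu\{S_{N_A}\varphi>t+\|\varphi\|\}$ and $\|\varphi\|\cdot\mu\{S_{N_A}\varphi>t\}$, where $S_\infty\varphi=\infty$. Hence the escape rate of the flow, as defined in \cite{DK}, is
\[
\rho(A,\varphi)=\lim_{t\to\infty}-\frac1t\log\mu\{S_{N_A}\varphi>t\}.
\]

\subsection{Overlaps}
Let $A=[w]$ with $|w|=n$. Let $J$ be the set of all $j\in\{1,\dots,n-1\}$ that occur as the first return time of a point of $A$. Each $j\in J$ is a period of $w$, and the points with first return time $j$ form the cylinder of the word
\[
w^{(j)}=w\,w[n-j,n)=w[0,j)\,w .
\]
Thus $A\setminus A^*$ is the disjoint union of the $[w^{(j)}]$, $j\in J$. The theorem of Fine and Wilf \cite{FW} will be used in the following form: a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$.

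\begin{lem}\label{lem:words}
\begin{enumerate}
\item One has $\mu[w^{(j)}]\le C\gamma^ja$ for $j\in J$, and $q\ge ca$ if $n$ is large.
\item For $k\ge0$ and $x\in X$ there are at most $k+2$ words $u$ of length $k$ such that $wux\in[w^{(j)}]$ for some $j\in J$ with $j>k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the least period of $w$. If $j\in J$ and $j\le n/2$, then $p$ divides $j$. The two copies of $w$ in $w^{(j)}$ overlap in at least $p$ letters, so $w^{(j)}$ has period $p$ and contains $w$ at position $p$. Hence $j=p$, and at most one element of $J$ is at most $n/2$.

(1) By Lemma~\ref{lem:decay},
\[
\mu[w^{(j)}]=\int_Ag_j(w[0,j)x)\dd\mu(x)\le a\min\{\kappa,C\gamma^j\}.
\]
Therefore $q\ge a(1-\kappa-C\gamma^{n/2})$.

(2) Suppose that $wux\in[w^{(j)}]$ with $j>k$, and put $b=n-j$. Then $w[0,b)$ is a suffix of $w$, the word $u$ equals $w[b,b+k)$, and $x$ begins with $w[b+k,n)$. The values $b\ge n/2$ contribute at most one word. Let $b_1$ be the largest value below $n/2$ that occurs, if there is one. The values in $(b_1-k,b_1]$ contribute at most $k$ words.

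Now let two values $b'<b\le b_1-k$ occur. Since $w[b+k,n)$ is a prefix of $w[b'+k,n)$, the latter word has period $b-b'$. Its length exceeds $n-b_1>b_1$, so its suffix $w[0,b_1)$ also has period $b-b'$. As $b+k\le b_1$, it follows that $w[b',b'+k)=w[b,b+k)$. So all values $b\le b_1-k$ give the same word.
\end{proof}

\section{The escape rate and the open transfer operator}

For $s\in\mathbb R$ define the positive operator
\[
\LL_sf=\LL\bigl(e^{s\varphi}\ind_{X\setminus A}f\bigr)
\]
on $\mathcal C(X)$, and let $\mathfrak r(s)=\lim_k\|\LL_s^k\ind\|^{1/k}$ be its spectral radius. Note that $\LL_s^kf=\LL^k(e^{sS_k\varphi}\ind_{\{N_A\ge k\}}f)$. The next lemma is a version of the pressure formula \cite[Proposition 6.5]{DK} that includes the existence of the limit. It does not require Assumption~\ref{as:sum}.

\begin{lem}\label{lem:spec}
Let $X_A\ne\emptyset$. Then $\rho(A,\varphi)$ exists and is the unique solution $s$ of $\mathfrak r(s)=1$. For this $s$ there is a probability measure $\nu$ with $\nu(\LL_sf)=\nu(f)$ for all $f$. Moreover, $\rho(A,\varphi)$ depends continuously on $(\psi,\varphi)$ in the supremum norm, and it depends only on the restrictions of $\psi$ and $\varphi$ to $X_A$.
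\end{lem}

\begin{proof}
One has $\min g\le\mathfrak r(0)\le1$, and the difference quotients of $\log\mathfrak r$ lie in $[\inf\varphi,\sup\varphi]$. So there is a unique solution $s$, and $s\ge0$. The spectral radius of a positive operator on $\mathcal C(X)$ is an eigenvalue of its adjoint with a positive eigenmeasure \cite[Appendix]{Sch}. This gives $\nu$.

For $0\le s'<s$,
\[
\mu\{S_{N_A}\varphi>t\}\le\sum_k\mu\{N_A\ge k,\ S_k\varphi>t\}\le e^{-s't}\sum_k\mu(\LL_{s'}^k\ind),
\]
and the last series converges. This is the required upper bound, which is trivial if $s=0$.

For the lower bound, the relation $\nu(f)=\nu(\LL_s^kf)$ shows that $\nu$ is carried by $X_A$ and that
\[
\nu[u]\le K_{|u|}\,\mu[u]\exp\bigl(s\sup\nolimits_{[u]}S_{|u|}\varphi\bigr).
\]
Partition $X$ into the cylinders of those words $u$ which satisfy $\inf_{[u]}S_{|u|}\varphi>t+n\|\varphi\|$, while no proper prefix does. With the hole fixed and $t\to\infty$, these words satisfy $|u|=O(t)$ and $\sup_{[u]}S_{|u|}\varphi\le t+o(t)$. If $[u]$ meets $X_A$, then $N_A>|u|-n$ on $[u]$, and hence $S_{N_A}\varphi>t$ on $[u]$. Summing over these $u$ yields
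\[
1\le e^{st+o(t)}\mu\{S_{N_A}\varphi>t\}.
\]
Thus $\rho(A,\varphi)=s$.

Passing from $(\psi,\varphi)$ to $(\psi',\varphi')$ changes $\log\mathfrak r(s)$ by at most $\|\psi-\psi'\|+|s|\,\|\varphi-\varphi'\|$, which proves continuity. Finally, the compact sets $\{N_A\ge k\}$ decrease to $X_A$. So if $f\in\mathcal C(X)$ vanishes on $X_A$, then $S_kf=o(k)$ uniformly on $\{N_A\ge k\}$. Adding $f$ to $\psi+s\varphi$ therefore leaves $\mathfrak r(s)$ unchanged.
\end{proof}

From here on Assumption~\ref{as:sum} is in force, except in Theorem~\ref{thm:base}. By \eqref{eq:gibbs},
\begin{equation}\label{eq:small}
\LL^n\ind_A\le Ka,\qquad\text{and so}\qquad\mu(A\cap\theta^{-n}B)\le Ka\,\mu(B)
\end{equation}
for all Borel sets $B$. Invariance of $\mu$ gives $\mu\{N_A=j\}=\mu(A\cap\theta^{-1}\{N_A\ge j\})$. The set on the right contains $A^*\setminus\theta^{-n}\{N_A<j\}$, whence
\begin{equation}\label{eq:hit}
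q-Kja^2\le\mu\{N_A=j\}\le a .
\end{equation}

\begin{lem}\label{lem:identity}
If $na\le c$, then $X_A\ne\emptyset$ and $s=\rho(A,\varphi)\le Ca$. The measure $\nu$ of Lemma~\ref{lem:spec} satisfies
\begin{equation}\label{eq:identity}
\nu(f)=\nu\bigl(\LL(e^{s\varphi}f)\bigr)-\nu\bigl(\LL^n(e^{sS_n\varphi}\ind_{A^*}f)\bigr)\qquad(f\in\mathcal C(X)).
\end{equation}
In particular, $|\nu(f)-\nu(\LL f)|\le Ca\|f\|$.
\end{lem}

\begin{proof}
Let $p_k=\mu\{N_A\ge k\}=\mu(\LL_0^k\ind)$. By \eqref{eq:small},
\[
p_k-p_{k+1}=\mu(A\cap\theta^{-1}\{N_A\ge k\})\le Ka\,p_{\max\{k-n+1,0\}}.
\]
One argues by induction, as in the proof of the Lov\'asz local lemma. Suppose that $4Kna\le1$ and that $p_{j+1}\ge(1-2Ka)p_j$ for all $j<k$. Then $p_{\max\{k-n+1,0\}}\le2p_k$, so the same inequality holds for $j=k$. Hence $X_A\neq\emptyset$ and $\mathfrak r(0)\ge1-2Ka$, which gives $s\le Ca$.

For \eqref{eq:identity}, write $\LL_sf=\LL(e^{s\varphi}f)-\LL(e^{s\varphi}\ind_Af)$ and observe that
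\[
\LL_s^{n-1}\LL(e^{s\varphi}\ind_Af)=\LL^n(e^{sS_n\varphi}\ind_{A^*}f).
\]
Now integrate with respect to $\nu$ and use $\nu\circ\LL_s=\nu$. The last assertion follows from \eqref{eq:identity}, \eqref{eq:small} and $ns\le C$.
\end{proof}

\section{The local escape rate}\label{sec:local}

The measure $\nu$ will be compared with $\mu$ by means of the seminorms
\[
\Delta_N(f)=\max_{m\le N}\Bigl\|\sum_{k<m}\bigl(\LL^kf-\mu(f)\bigr)\Bigr\| .
\]

\begin{lem}\label{lem:average}
Let $\nu$ be a probability measure with $|\nu(h)-\nu(\LL h)|\le\delta\|h\|$ for all $h\in\mathcal C(X)$. Then, for all $f\in\mathcal C(X)$ and $N\in\NN$,
\[
|\nu(f)-\mu(f)|\le(\delta+1/N)\,\Delta_N(f).
\]
\end{lem}

\begin{proof}
Assume $\mu(f)=0$ and put $U_m=\sum_{k<m}\LL^kf$. Then
\[
|\nu(f)-\nu(\LL^mf)|=|\nu(U_m)-\nu(\LL U_m)|\le\delta\Delta_N(f)
\]
for $0\le m<N$. Averaging over $m$ gives $|\nu(f)-\nu(U_N)/N|\le\delta\Delta_N(f)$.
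\end{proof}

The proof of the next lemma uses the coupling of Bressaud, Fern\'andez and Galves \cite{BFG}. The subshift need not be mixing.

\begin{lem}\label{lem:Delta}
For $f\in\mathcal C(X)$ one has $\Delta_N(f)\le C(\|f\|+\eta_f(N))$, with $C$ independent of $f$ and $N$.
\end{lem}

\begin{proof}
Assume $\mu(f)=0$. Put $W_m=\sum_{k=1}^m\LL^kf$ and $b=\max_{m\le N}\osc W_m$. Since $\mu(W_m)=0$, one has $\Delta_N(f)\le\|f\|+b$.

Consider the Markov chain $x^{(0)}=x,x^{(1)},\dots$ on $X$ that moves from $z$ to $\sigma z$, $\sigma\in\mathcal S$, with probability $g(\sigma z)$. Then $W_m(x)$ is the expectation of $f(x^{(1)})+\dots+f(x^{(m)})$. Let $x_0=y_0$. Couple the chains started at $x$ and $y$ so that at each step they choose the same letter with maximal probability, and let $T$ be the first step at which they do not. Given $T>k$, the next letters agree with probability at least $\exp(-\var_{k+2}\psi)$. So $T=\infty$ has probability at least $c_0:=\exp(-\sum_k\var_k\psi)$.

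In the difference of the two sums, the terms before step $T$ contribute at most $\eta_f(N)$ in total, and the term at step $T$ contributes at most $2\|f\|$. On $\{T\le m\}$, the later terms have conditional expectation $W_{m-T}(x^{(T)})-W_{m-T}(y^{(T)})$. Therefore
\[
\var_1W_m\le\eta_f(N)+2\|f\|+(1-c_0)b\qquad(m\le N).
\]

Let $d=\#\mathcal S$ and $\mathcal P=d^{-1}\sum_{k=1}^d\LL^k$, and fix a letter $\sigma$. By irreducibility, $\mathcal P\ind_{[\sigma]}\ge c_1$ for some $c_1\in(0,1)$. Hence $\osc\mathcal PW_m\le c_1\var_1W_m+(1-c_1)b$. Telescoping gives $\|\mathcal PW_m-W_m\|\le2d\|f\|$. Together these estimates yield
\[
b\le(4d+2)\|f\|+\eta_f(N)+(1-c_0c_1)b,
\]
and the lemma follows.
\end{proof}

\begin{thm}\label{thm:first}
Let Assumption~\ref{as:sum} hold and let $\varphi$ be a ceiling function. For every union $A$ of $n$-cylinders with $n\mu(A)\le c$,
\[
\rho(A,\varphi)=\frac{q(A)}{\mu(\varphi)}+O\Bigl(\mu(A)^2\bigl(n+\eta_\varphi(1/\mu(A))\bigr)\Bigr).
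\]
\end{thm}

\begin{proof}
Let $s=\rho(A,\varphi)$ and $N=\lfloor1/a\rfloor$. Lemmata~\ref{lem:identity} and \ref{lem:average} give
\begin{equation}\label{eq:numu}
|\nu(f)-\mu(f)|\le Ca\,\Delta_N(f).
\end{equation}
Consequently, by Lemma~\ref{lem:Delta},
\[
\nu(\LL e^{s\varphi})-1=s\nu(\LL\varphi)+O(a^2)=s\nu(\varphi)+O(a^2)=s\mu(\varphi)+O\bigl(a^2(1+\eta_\varphi(N))\bigr).
\]
So \eqref{eq:identity} with $f=\ind$ becomes
\begin{equation}\label{eq:key}
s\mu(\varphi)=\nu\bigl(\LL^n(e^{sS_n\varphi}\ind_{A^*})\bigr)+O\bigl(a^2(1+\eta_\varphi(N))\bigr).
\end{equation}

Put $G=\LL^n\ind_{A^*}$, so that $0\le G\le Ka$ and $\mu(G)=q$. The first term on the right of \eqref{eq:key} equals $\nu(G)+O(na^2)$. The set $A^*$ is determined by the first $2n-1$ letters, so
\[
\var_kG\le Ca\sum_{i=1}^n\var_{k+i}\psi\qquad(k\ge n).
\]
Thus $\sum_k\var_kG\le Ca(n+V_n)\le Cna$. Lemma~\ref{lem:Delta} and \eqref{eq:numu} now give $\nu(G)=q+O(na^2)$.
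\end{proof}

Since $\eta_\varphi(N)=o(N)$, the remainder is $o(\mu(A))$ whenever $n\mu(A)\to0$. In the present setting the theorem is therefore a quantitative form of \cite[Theorem 4.3]{DK}.

\section{Higher order asymptotics}

\subsection{Second order results for continuous ceiling functions}\label{sec:second}
For a single cylinder, the bound $\Delta_N(G)\le Cna$ used above can be improved.

\begin{lem}\label{lem:G}
If $A=[w]$ with $|w|=n$ and $G=\LL^n\ind_{A^*}$, then $\Delta_N(G)\le Ca(1+V_n)$ for all $N$.
\end{lem}

\begin{proof}
For a word $v$ with $|v|\le2n$ let $H_v=\LL^{|v|}\ind_{[v]}$. Then $\|H_v\|\le K\mu[v]$, and $\var_kH_v\le C\mu[v]\sum_{i=1}^{2n}\var_{k+i}\psi$ for $k\ge1$. Since $V_{2n}\le2V_n$, Lemma~\ref{lem:Delta} gives
\[
\Delta_N(H_v)\le C\mu[v](1+V_n).
\]
One has $G=H_w-\sum_{j\in J}G_j$, where $G_j=\LL^n\ind_{[w^{(j)}]}$ and $\LL^jG_j=H_{w^{(j)}}$. Separating the terms $\LL^kG_j$ with $k\ge j$ from those with $k<j$ leads to
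\[
\Delta_N(G)\le\Delta_N(H_w)+\sum_{j\in J}\Bigl(\Delta_N(H_{w^{(j)}})+j\mu[w^{(j)}]\Bigr)+\sum_{k\ge0}\Bigl\|\sum_{j\in J,\,j>k}\LL^kG_j\Bigr\| .
\]
By Lemma~\ref{lem:words}\,(1), the first two terms are at most $Ca(1+V_n)$. The cylinders $[w^{(j)}]$ are disjoint. So $\sum_{j>k}\LL^kG_j(x)$ is the sum of $g_{n+k}(wux)\le Ca\gamma^k$ over the words $u$ counted in Lemma~\ref{lem:words}\,(2). The last term is therefore at most $Ca\sum_k(k+2)\gamma^k\le Ca$.
\end{proof}

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:sum} hold and let $\varphi$ be a ceiling function. There are $C$ and $n_0$ such that, for every cylinder $A$ of length $n\ge n_0$ and every $x\in A$,
\[
\Bigl|\frac1{\rho(A,\varphi)}-\frac{\mu(\varphi)}{q(A)}+S_n\varphi(x)\Bigr|\le C\bigl(1+V_n+\eta_\varphi(1/\mu(A))\bigr).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:decay}, $n^2a\to0$ uniformly over all $n$-cylinders. Keep the notation of the proof of Theorem~\ref{thm:first}, and put $R=1+V_n+\eta_\varphi(N)$. For $y\in A$ one has $|S_n\varphi(y)-S_n\varphi(x)|\le\eta_\varphi(n)\le\eta_\varphi(N)$. Together with $s\le Ca$ this gives
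\[
e^{sS_n\varphi(y)}=1+sS_n\varphi(x)+O\bigl(a\eta_\varphi(N)+n^2a^2\bigr)=1+sS_n\varphi(x)+O(aR).
\]
Lemma~\ref{lem:G} and \eqref{eq:numu} give $\nu(G)=q+O(a^2R)$. Substituting both estimates into \eqref{eq:key}, one finds
\[
s\mu(\varphi)=q+qs\,S_n\varphi(x)+O(a^2R).
\]
For large $n$ one has $q\ge ca$ by Lemma~\ref{lem:words}, and then $s\ge ca$ by Theorem~\ref{thm:first}. Division by $qs$ completes the proof.
\end{proof}

\begin{defn}
For $x\in X$ let $A_n=[x_0\dots x_{n-1}]$, $a_n=\mu(A_n)$, $q_n=q(A_n)$ and
\[
E_n(\varphi)=\frac1{\rho(A_n,\varphi)}-\frac{\mu(\varphi)}{q_n}+S_n\varphi(x).
\]
The \emph{second order law} holds at $x$ if $E_n(\varphi)=o(n)$.
\end{defn}

Since $nq_n\to0$, taking reciprocals shows that the second order law is equivalent to
\begin{equation}\label{eq:law}
\rho(A_n,\varphi)=\frac{q_n}{\mu(\varphi)}+\Bigl(\frac{q_n}{\mu(\varphi)}\Bigr)^2S_n\varphi(x)+o(nq_n^2).
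\end{equation}
The same equivalence holds along any subsequence.

\begin{cor}\label{cor:law}
Let Assumption~\ref{as:sum} hold. If $\eta_\varphi(N)=o(\log N)$, in particular if $\var_k\varphi=o(1/k)$, then the second order law holds uniformly at all points of $X$. If $\psi$ and $\varphi$ are H\"older continuous, then $E_n(\varphi)=O(1)$.
\end{cor}

\begin{proof}
Use Theorem~\ref{thm:main} together with $V_n=o(n)$ and $\log(1/a_n)\le Cn$. For H\"older data, $V_n$ and $\eta_\varphi$ are bounded.
\end{proof}

\begin{rem}\label{rem:markov}
Let $\mu$ be a Markov measure, let $x$ have prime period $p$, and let $n\ge2p$. By the theorem of Fine and Wilf, $J$ consists of $p$ and of some numbers $j>n-p$. The former contributes $\mu[w^{(p)}]=c_oa_n$, and the latter contribute $O(a_n^2)$, with a constant depending on $p$. Hence $q_n=(1-c_o)a_n+O(a_n^2)$, and \eqref{eq:law} along $p\NN$ is equivalent to \eqref{eq:DK}.

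For other measures, $q_n$ cannot in general be replaced by a constant multiple of $a_n$. On the full shift over $\{0,1\}$ let $g(0y)=\frac12+\frac14\alpha^{j(y)}$, where $j(y)$ is the number of leading zeros of $y$ and $\frac12<\alpha<1$. At $x=000\dots$ one has $a_n\asymp2^{-n}$ and $\frac12-q_n/a_n\asymp\alpha^n$, which is much larger than $na_n$.
\end{rem}

\subsection{All orders for H\"older continuous data}\label{sec:all}
Assume now that $\var_k\psi$ and $\var_k\varphi$ are $O(\alpha^k)$ for some $\alpha<1$, and let $A$ be any union of $n$-cylinders. The identity \eqref{eq:identity} allows one to treat the hole as a perturbation that is small in operator norm.

Let $\mathcal H$ be the Banach algebra of complex functions with $\var_kf=O(\alpha^k)$, with the norm
\[
\|f\|_n=\|f\|+|f|_n,\qquad|f|_n=\sup_{k\ge n}\alpha^{n-k}\var_kf .
\]
For $s,t\in\mathbb C$ define the following operators on $\mathcal H$, which are entire in the parameters:
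\[
D_sf=\LL\bigl((e^{s\varphi}-1)f\bigr),\qquad T_sf=\LL^n\bigl(e^{sS_n\varphi}\ind_{A^*}f\bigr),\qquad B_{s,t}=D_s-tT_s .
\]

\begin{lem}\label{lem:ops}
For $f\in\mathcal H$ there is a unique $Qf\in\mathcal H$ with $(I-\LL)Qf=f-\mu(f)$ and $\mu(Qf)=0$. The operator norms satisfy $\|Q\|_n\le Cn$, and $\|B_{s,t}\|_n\le C(|s|+|t|a)$ for $|s|\le1/n$.
\end{lem}

\begin{proof}
For $k\ge1$ one has $\var_k\LL f\le\var_{k+1}f+C\alpha^k\|f\|$, so
\begin{equation}\label{eq:LY}
|\LL f|_n\le\alpha|f|_n+C\|f\| .
\end{equation}
Let $\mu(f)=0$ and $U_m=\sum_{k<m}\LL^kf$. As $\sum_k\var_kf\le Cn\|f\|_n$, Lemma~\ref{lem:Delta}, applied to real and imaginary parts, gives $\|U_m\|\le Cn\|f\|_n$ for all $m$. The recursion $U_{m+1}=f+\LL U_m$ and \eqref{eq:LY} then give $\|U_m\|_n\le Cn\|f\|_n$.

By the Arzel\`a--Ascoli theorem, the Ces\`aro means of $(U_m)$ have a uniform limit point $u$. It obeys the same bound and satisfies $u-\LL u=f$ and $\mu(u)=0$. If $h\in\mathcal H$, $\LL h=h$ and $\mu(h)=0$, then the sums $\sum_{k<m}\LL^kh=mh$ are bounded, so $h=0$. This proves the claims on $Q$.

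The bound $\|D_s\|_n\le C|s|$ follows from \eqref{eq:LY} and $\|\varphi\|_n\le C$. For $|s|\le1/n$, \eqref{eq:small} gives $\|T_sf\|\le Ca\|f\|$. Let $x$ and $y$ agree in their first $k\ge n$ letters, and let $|u|=n$ with $ux\in X$. Then $\ind_{A^*}(ux)=\ind_{A^*}(uy)$ and $|f(ux)-f(uy)|\le\alpha^k|f|_n$. The values of $g_ne^{sS_n\varphi}$ at $ux$ and $uy$ differ by a factor $1+O(\alpha^k)$. Hence $\var_kT_sf\le Ca\alpha^k\|f\|_n$, and so $\|T_s\|_n\le Ca$.
\end{proof}

By the lemma, the series
\[
F(s,t)=\sum_{j\ge0}\mu\bigl((B_{s,t}Q)^jB_{s,t}\ind\bigr)
\]
defines a holomorphic function on the region $n(|s|+|t|a)<c$. Its term with $j=0$ is $\mu(e^{s\varphi}-1)-t\int_{A^*}e^{sS_n\varphi}\dd\mu$. Therefore
\begin{equation}\label{eq:F}
F(s,t)=s\mu(\varphi)-tq+O\bigl(n(|s|+|t|a)^2\bigr).
\end{equation}
Define $\rho_1,\rho_2,\dots$ recursively by requiring that $-\mu(\varphi)\rho_k$ be the coefficient of $t^k$ in $F(\rho_1t+\dots+\rho_{k-1}t^{k-1},t)$.

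\begin{thm}\label{thm:all}
Let $\psi$ and $\varphi$ be H\"older continuous. There are $c,C>0$ such that, for every union $A$ of $n$-cylinders with $n\mu(A)\le c$,
\[
\rho(A,\varphi)=\sum_{k\ge1}\rho_k,\qquad|\rho_k|\le C^kn^{k-1}\mu(A)^k .
\]
The first terms are $\rho_1=q(A)/\mu(\varphi)$ and
\[
\mu(\varphi)\rho_2=\rho_1\int_{A^*}S_n\varphi\dd\mu-\frac{\rho_1^2}{2}\mu(\varphi^2)-\int(\rho_1\varphi-\ind_{A^*})\,Q\bigl(\rho_1\LL\varphi-\LL^n\ind_{A^*}\bigr)\dd\mu .
\]
\end{thm}

\begin{proof}
Let $\rho=\rho(A,\varphi)\le Ca$ and $B=B_{\rho,1}$. Equation \eqref{eq:identity} reads $\nu((I-\LL)f)=\nu(Bf)$. Applied to $Qf$, it gives $\nu((I-BQ)f)=\mu(f)$. For small $na$ one has $\|BQ\|_n\le1/2$, so $\nu=\mu\circ(I-BQ)^{-1}$ on $\mathcal H$. Applied to $\ind$, the same equation gives $\nu(B\ind)=0$. Hence $F(\rho,1)=0$.

Fix a small $\varepsilon>0$, independent of $A$ and $n$, and let $r=2\varepsilon/(n\mu(\varphi))$. For $|t|\le\varepsilon/(na)$ and $|s|=r$, \eqref{eq:F} shows that
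\[
|F(s,t)-s\mu(\varphi)|\le(\varepsilon+C\varepsilon^2)/n<|s\mu(\varphi)| .
\]
By Rouch\'e's theorem, $F(\cdot,t)$ has exactly one zero $s(t)$ in $|s|<r$. This zero is simple, hence holomorphic in $t$, and $s(0)=0$. Comparing coefficients in $F(s(t),t)=0$ shows that $s(t)=\sum_k\rho_kt^k$. Cauchy's inequality gives $|\rho_k|\le r(na/\varepsilon)^k$, which is the stated bound. If $na$ is small enough, then $1<\varepsilon/(na)$ and $\rho<r$, so $\rho=s(1)$.

Only $j=0$ and $j=1$ contribute to the coefficients of $t$ and $t^2$. The formulae for $\rho_1$ and $\rho_2$ follow from
\[
B_{\rho_1t,t}f=t\bigl(\rho_1\LL(\varphi f)-\LL^n(\ind_{A^*}f)\bigr)+O(t^2)
\]
and $\mu\circ\LL=\mu$.
\end{proof}

For a single cylinder, $\rho_1+\rho_2$ thus approximates the escape rate up to $O(n^2\mu(A)^3)$. For the fair coin, $\varphi=\ind$ and $A=[0^n]$, the formula gives $\rho_2=(n+\frac12)q^2$. In this case $E_n(\ind)\to-\frac12$, so the bound $O(1)$ in Corollary~\ref{cor:law} cannot be improved.

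\subsection{Optimality of the hypotheses}\label{sec:sharp}
The constructions below exploit the fact that the data can be altered away from $X_A$ without changing the escape rate. This observation was used at the end of \cite{DK} to rule out locally uniform convergence.

Let $(\omega_k)$ be a positive non-increasing null sequence, and let $\Omega(N)=\sum_{1\le k\le N}\omega_k$. Given $x\in X$ and integers $M_n>n$, put
\begin{equation}\label{eq:bump}
\ell_n=N_{A_n}+n,\qquad f_n=\omega_{\ell_n}\ind_{\{\ell_n\le M_n\}} .
\end{equation}
The function $f_n$ vanishes on $X_{A_n}$, depends on the first $M_n$ letters only, and satisfies $0\le f_n\le\omega_n$. On any $k$-cylinder, $\ell_n$ is either constant or everywhere larger than $k$. Hence $\var_kf_n\le\omega_k$.

Suppose that $n_{i+1}>M_{n_i}$ and $\omega_{n_{i+1}}\le\omega_{n_i}/2$ for all $i$. Then
\begin{equation}\label{eq:modulus}
\sum_i\var_kf_{n_i}\le3\omega_k\qquad(k\ge1).
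\end{equation}
Indeed, only indices with $M_{n_i}>k$ contribute. The first of them contributes at most $\omega_k$. The others have $n_i>k$ and together contribute at most $2\omega_k$.

\begin{thm}\label{thm:sharp}
Let Assumption~\ref{as:sum} hold.
\begin{enumerate}
\item If $\Omega(N)=o(\log N)$, then the second order law holds at every point for every ceiling function with $\var_k\varphi=O(\omega_k)$.
\item Otherwise, for every $x\in X$ and $p\in\NN$ there are $c>0$ and a ceiling function $\varphi$ with $\var_k\varphi\le3\omega_k$ for all $k$, such that
\[
E_n(\varphi)\le-c\,\Omega(1/a_n)\qquad\text{and}\qquad\Omega(1/a_n)\ge cn
\]
for infinitely many $n\in p\NN$.
\end{enumerate}
\end{thm}

In case (2) one has $\eta_\varphi\le3\Omega$, so the term $\eta_\varphi(1/\mu(A))$ in Theorem~\ref{thm:main} is attained up to a constant. Take $\omega_k=1/k$ and use Remark~\ref{rem:markov}. It follows that, for every Markov measure on $X$ and every periodic point, \eqref{eq:DK} fails for some continuous ceiling function.

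\begin{proof}
Part (1) follows from Corollary~\ref{cor:law}.

For (2), choose $N_j\to\infty$ with $\Omega(N_j)\ge c\log N_j$. By Lemma~\ref{lem:decay}, the least $n\in p\NN$ with $1/a_n\ge N_j$ satisfies $n\le C\log N_j$. So there is an infinite set $\mathcal N\subset p\NN$ on which $\Omega(1/a_n)\ge cn$.

By \eqref{eq:hit} and Lemma~\ref{lem:words}\,(1), there is $\varepsilon\in(0,1)$ such that, for large $n$,
\[
\mu\{N_{A_n}=j\}\ge\varepsilon a_n\qquad\text{for all }j\le M_n:=\lfloor\varepsilon/a_n\rfloor .
\]
Define $f_n$ by \eqref{eq:bump}. The quotient $\Omega(N)/N$ is non-increasing on $\NN$, so $\Omega(M_n)\ge\frac\varepsilon2\Omega(1/a_n)$. Also $\Omega(n)=o(n)$. For large $n\in\mathcal N$ it follows that
\[
\frac{\mu(f_n)}{q_n}\ge\varepsilon\bigl(\Omega(M_n)-\Omega(n)\bigr)\ge\frac{\varepsilon^2}3\Omega(1/a_n).
\]
Let $\chi$ be a locally constant ceiling function. Then $\rho(A_n,\chi+f_n)=\rho(A_n,\chi)$ by Lemma~\ref{lem:spec}, and $E_n(\chi)=o(n)$ by Corollary~\ref{cor:law}. Moreover $S_nf_n\le n\omega_n=o(n)$. Hence
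\begin{equation}\label{eq:hump}
E_n(\chi+f_n)=E_n(\chi)-\frac{\mu(f_n)}{q_n}+S_nf_n(x)\le-\frac{\varepsilon^2}4\Omega(1/a_n)
\end{equation}
for all sufficiently large $n\in\mathcal N$.

Starting from $\varphi_0=\ind$, choose $n_1<n_2<\dots$ in $\mathcal N$ and put $\varphi_i=\varphi_{i-1}+f_{n_i}$. At each step take $n_i$ so large that:
\begin{itemize}
\item \eqref{eq:hump} holds for $\chi=\varphi_{i-1}$ and $n=n_i$;
\item if $i\ge2$, then $n_i>M_{n_{i-1}}$ and $\omega_{n_i}\le\omega_{n_{i-1}}/2$;
\item if $i\ge2$, then adding to $\varphi_{i-1}$ any continuous $f$ with $0\le f\le2\omega_{n_i}$ changes $E_{n_{i-1}}$ by at most $1$.
\end{itemize}
The last condition can be met by the continuity statement in Lemma~\ref{lem:spec}. The uniform limit $\varphi$ of the $\varphi_i$ satisfies $\var_k\varphi\le3\omega_k$ by \eqref{eq:modulus}, and $E_{n_i}(\varphi)\le1-\frac{\varepsilon^2}4\Omega(1/a_{n_i})$ for all $i$.
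\end{proof}

A similar perturbation can be applied to the potential.

\begin{thm}\label{thm:base}
On the full shift over $\{0,1\}$ there is a normalised potential $\psi$ with $\var_k\psi=O(1/(k\log k))$ such that, for each of its $g$-measures, the second order law fails at $x=000\dots$ for $\varphi=\ind$.
\end{thm}

\begin{proof}
Here $A_n=[0^n]$ and $A_n^*=[0^n1]$. Let $\omega_k=1/(k\log k)$ for $k\ge2$, and $\omega_1=1$.

\emph{One perturbation.} Let $g=e^\psi$ be locally constant and normalised, with values in $(\frac14,\frac34)$. In this step, constants may depend on $g$. For large $n$ write $A=A_n$, $a=a_n$, $q=q_n$, $\ell=\ell_n$ and $f=f_n$, where $M_n=M=\lfloor\varepsilon/a\rfloor$ and $\varepsilon$ is chosen below. Define
\[
g'(0y)=g(0y)+f(y),\qquad g'(1y)=g(1y)-f(y).
\]
This function is again locally constant and normalised, with values in $(\frac14,\frac34)$. Primes will indicate the objects associated with it. As $g'=g$ on $X_A$, Lemma~\ref{lem:spec} gives $\rho'(A,\ind)=\rho(A,\ind)$.

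Since $n\omega_n\le1$,
\[
ca\le g_n(0^ny)\le g'_n(0^ny)\le(1+4\omega_n)^ng_n(0^ny)\le Ca .
\]
Thus $(\LL')^n\ind_A\le Ca$, $\mu'(A)\le Ca$, and $q'=\int_{[1]}g'_n(0^ny)\dd\mu'(y)\asymp a$. The argument for \eqref{eq:hit} shows that, if $\varepsilon$ is small, then $\mu'\{N_A=j\}\asymp a$ for $j\le M$. Consequently
\[
\mu'\bigl([1]\cap\{N_A=j\}\bigr)\ge\tfrac14\mu'\{N_A=j-1\}\ge ca\qquad(1\le j\le M).
\]
Because $\log M\asymp n$, the sums of $\omega_k$ over $n\le k\le M$ and over $n<k\le M-n$ are both $\asymp\log n$. Hence
\[
\mu'(f)\le Ca\log n,\qquad\int_{[1]\cap\{\ell\le M-n\}}\omega_\ell\dd\mu'\ge ca\log n .
\]

Let $y\in[1]$ with $\ell(y)\le M-n$, and let $0\le i<n$. Then $\ell(0^iy)=\ell(y)+i\le2\ell(y)$, so $f(0^iy)\ge\omega_{\ell(y)}/4$. It follows that
\[
g'_n(0^ny)\ge g_n(0^ny)\bigl(1+n\omega_{\ell(y)}/4\bigr).
\]
With $G(y)=\ind_{[1]}(y)g_n(0^ny)$ one obtains $q'\ge\mu'(G)+cna^2\log n$.

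Next, $\mu(G)=q$, and $\Delta_N(G)\le Ca$ for all $N$ by Lemma~\ref{lem:G}. For every $h\in\mathcal C(X)$,
\[
|\mu'(h)-\mu'(\LL h)|=|\mu'((\LL'-\LL)h)|\le2\mu'(f)\|h\| .
\]
Lemma~\ref{lem:average} with $N\to\infty$ therefore gives $|\mu'(G)-q|\le Ca^2\log n$. So $q'-q\ge cna^2\log n$ for large $n$. Since $E_n(\ind)=O(1)$ by Corollary~\ref{cor:law},
\[
E'_n(\ind)=E_n(\ind)+\frac{q'-q}{qq'}\ge2n
\]
for all sufficiently large $n$.

\emph{Stability.} Fix such an $n$. Let $\tilde g$ be continuous and normalised, and let $\tilde\mu$ be any of its $g$-measures. Then $|\tilde\mu(h)-\tilde\mu(\LL'h)|\le2\|\tilde g-g'\|\,\|h\|$. Lemmata~\ref{lem:average} and \ref{lem:Delta}, applied to $g'$, show that $\tilde\mu[0^n1]\to q'$ as $\|\tilde g-g'\|\to0$. The escape rate converges as well, by Lemma~\ref{lem:spec}. Hence $\tilde E_n(\ind)\ge n$ whenever $\|\tilde g-g'\|$ is small enough.

\emph{Iteration.} Start from $g=\frac12$ and repeat the perturbation at lengths $n_1<n_2<\dots$. Let these grow so fast that \eqref{eq:modulus} applies and that, for each $i$, the sum of all later perturbations is small enough for the stability statement at $n_i$. The limit $\tilde g$ is normalised, takes values in $[\frac14,\frac34]$, and satisfies $\var_k\tilde g\le3\omega_{k-1}$ for $k\ge2$. For $\psi=\log\tilde g$ one has $\tilde E_{n_i}(\ind)\ge n_i$ for all $i$.
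\end{proof}

Theorem~\ref{thm:sharp} identifies exactly the admissible moduli of continuity for the ceiling function. For the potential a narrow range remains undecided, namely non-summable moduli of smaller order than $1/(k\log k)$. The expansion to all orders has been proved here only for H\"older continuous data.

\end{document}
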